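\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hv}{\hat v}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Easier Still: A $7/8$-Approximation for\\ Nash Welfare under Lexicographic Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive valuation is \emph{lexicographic} if each good outweighs all lower-ranked goods put together. For weighted Nash welfare on this domain, Aggarwal, Vaish, and Yadav obtained a $(1/\sqrt2-\eps)\approx(0.707-\eps)$-approximation and showed that the configuration LP can certify nothing better. They asked whether this factor can be improved or is matched by a hardness result.

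We give a deterministic polynomial-time $7/8$-approximation, for any number of agents and arbitrary weights. The algorithm is a local search and uses no relaxation. Each step changes a constant number of low-ranked goods and then rematches one good per agent. The search is guided by a potential that discounts everything in a bundle except its top good, and each agent's discount is tuned by online gradient ascent. The analysis rests on an exchange theorem, which splits the difference between any allocation and a near-optimal one into such steps at a small, explicit loss.
\end{abstract}

\section{Introduction}

The Nash welfare of an allocation of indivisible goods is the geometric mean of the agents' utilities, weighted by their entitlements if these differ. Maximizing it is APX-hard for additive valuations \citep{Lee17}. The best known approximation factor for weighted additive instances is $e^{-1/e}-\eps\approx0.692$ \citep{FL25}, and with equal weights this has been improved only by a very small constant \citep{V26a}.

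\citet*{AVY26} studied the problem under \emph{lexicographic} valuations, in which no collection of lower-ranked goods makes up for a higher-ranked one. They proved that rounding the configuration LP gives a $(1/\sqrt2-\eps)$-approximation on this domain, and that the weighted LP has integrality gap exactly $\sqrt2$. Their hardness bound is $0.9996$. The first open problem of their paper amounts to the following question.

\begin{quote}
\emph{Is $1/\sqrt2$ the limit of efficient algorithms for lexicographic valuations, or only the limit of the configuration LP?}
\end{quote}

We show that it is only the limit of the LP, by a wide margin.

\subsection{Our results}

\paragraph{A $7/8$-approximation for general lexicographic valuations (Section~\ref{sec:algorithm}).}
Our main result is a deterministic polynomial-time algorithm that achieves at least $7/8=0.875$ of the optimal weighted Nash welfare (Theorem~\ref{thm:main}). It needs no assumption on the weights, the number of agents, or the relation between the agents' rankings. To our knowledge, nothing above $1/\sqrt2$ was known before, even for equal weights and doubling valuations, where each good is worth at least twice the next. Table~\ref{tab:summary} places the result among the known bounds.

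\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Domain & Previous approximation & This paper & Known NP-hardness\\
\midrule
General lexicographic & $1/\sqrt2-\eps$ & $7/8$ (Th.~\ref{thm:main}) & $0.9996$\\
Doubling lexicographic & $1/\sqrt2-\eps$ & $7/8$ (Th.~\ref{thm:main}) & $0.9996$\\
\bottomrule
\end{tabular}
\caption{Weighted Nash welfare with arbitrarily many agents. The second and fourth columns are due to \citet{AVY26}.}
\label{tab:summary}
\end{table}

\paragraph{An exchange theorem (Section~\ref{sec:exchange}).}
The structural result behind the algorithm compares an arbitrary allocation with a near-optimal one. It divides their difference into moves that can be searched in polynomial time, and it bounds the loss caused by this division agent by agent (Theorem~\ref{thm:exchange}).

\medskip
We do not determine the exact approximation threshold, which now lies between $0.875$ and $0.9996$ unless $\mathrm{P}=\mathrm{NP}$. The exponent in our running time is also very large, so the algorithm is not a practical one.

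\subsection{Overview of Our Techniques}

\paragraph{Where the LP loses.}
Consider an agent who values one good very highly and two further goods at about $1$ each. The LP may give it the large good with probability $1/2$ and the pair otherwise, even though other agents prevent the pair from ever being handed out together. The agent then loses a factor $2$ half of the time, which is the source of the gap $\sqrt2$. A local optimum is compared with an integral allocation, so this gap does not constrain it. However, the same agent still causes trouble: if the large good is traded for the pair one good at a time, the separate steps understate the value of the trade.

\paragraph{Moves that follow the optimum.}
We therefore tie the goods that an agent should gain to a good that it should lose. In the basic case, an agent who gives up its top good receives its whole optimal bundle at once. This may take top goods away from other agents, who respond in the same way. The ties form a directed graph of out-degree at most one, and its components are our moves. Only one kind of loss remains. An agent who moves up to a better top good may lose its old lower-ranked goods in separate moves, where they are priced against the old, smaller utility.

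\paragraph{Keeping the moves searchable.}
Components may be large. They cannot be cut everywhere, because an agent who loses its only good must get another, however small its weight. We leave one-for-one exchanges of top goods uncut, since a matching computation handles any number of them. All other ties can be cut at a cost proportional to the agent's weight. This leaves moves that consist of a constant number of changes and a rematching.

\paragraph{Learning the discount.}
The potential counts the logarithm of an agent's top value in full, and the rest of its log-utility with a coefficient $\mu_i\le1$. A small coefficient reduces the loss described above, but it undervalues optimal bundles that have a large tail. One fixed coefficient already gives a factor of $0.78$. The best coefficient depends on one number per agent, the size of the tail of its optimal bundle. We do not know these numbers, but our bound on the loss is affine in them and we can observe its slope. Online gradient ascent then does as well as knowing them.

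\subsection{Related Work}

\paragraph{Algorithms for Nash welfare.}
\citet{CG18} gave the first constant factor for additive valuations with equal weights, and \citet*{BKV18} improved it to $e^{-1/e}-\eps$. \citet{FL25} reached the same factor for arbitrary weights through the configuration LP, and \citet{V26a} went slightly beyond it for equal weights. For general additive valuations, the problem is NP-hard to approximate beyond $\sqrt{7/8}\approx0.935$ \citep*{GHM24}, and Unique-Games-hard beyond about $0.929$ \citep{V26b}.

\paragraph{Lexicographic valuations.}
The closest work is that of \citet{AVY26}. Besides the bounds above, they give an approximation scheme for equal weights when all agents share one ranking, and exact algorithms for a constant number of agents in two subclasses. These remain the best results for those special cases. Our proof does not depend on their theorems.

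\paragraph{Local search.}
Rematching one good per agent goes back to \citet*{GKK23}, and \citet*{GHLVV23} combine it with local search for submodular valuations. They rematch once at the end, whereas we do so in every step. Searching with an auxiliary potential is known as non-oblivious local search \citep{A96,KMSV98}; see \citet{B00} and \citet{FW14} for applications to packing and submodular maximization. Large constant-size neighborhoods are familiar from set packing \citep{HS89}. We also use the shifting technique of \citet{B94} and the online gradient method of \citet{Z03}, and we include the short proofs that we need.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algorithm} describes the algorithm and derives its guarantee from the exchange theorem. Section~\ref{sec:conclusion} lists open problems, and Appendix~\ref{app:exchange} proves the exchange theorem.

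\section{Preliminaries}\label{sec:prelim}

All logarithms are to base $2$, and $\sd$ denotes symmetric difference.

\paragraph{Problem instance.}
There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a rational weight $w_i>0$, with $\sum_iw_i=1$, and an additive valuation $v_i$ given by nonnegative rational values. A \emph{partial allocation} $A=(A_i)_{i\in N}$ consists of disjoint bundles. Its weighted Nash welfare is $\W(A)=\prod_iv_i(A_i)^{w_i}$, and $\OPT$ is the maximum of $\W$. Handing out leftover goods cannot lower $\W$, so it suffices to find a good partial allocation.

We call $A$ \emph{proper} if every $A_i$ is nonempty and contains only goods that $i$ values positively. A bipartite matching computation either finds a proper partial allocation or shows that $\OPT=0$. We assume from now on that $\OPT>0$.

\paragraph{Lexicographic valuations.}
Each agent $i$ has a strict ranking $\succ_i$ of the goods such that
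\begin{equation}\label{eq:lex}
v_i(g)\ \ge\ \sum_{g'\,:\,g\,\succ_i\,g'}v_i(g')\qquad\text{for every }g\in M.
\end{equation}
\citet{AVY26} require strict inequality, so our class contains theirs.

\paragraph{Top good and bonus.}
Let $S$ be a nonempty bundle of goods that $i$ values positively. We write $\tau_i(S)$ for its highest-ranked good and $\hv_i(S)$ for the value of that good. The \emph{bonus} of $S$ is
\[
z_i(S)=\log\frac{v_i(S)}{\hv_i(S)}.
\]
By \eqref{eq:lex}, $0\le z_i(S)\le1$.

\paragraph{The potential.}
For $\mu\in[0,1]^N$ and proper $A$, let
\[
\Phi_\mu(A)=\sum_{i\in N}w_i\,\phi_i(A_i),\qquad\text{where}\quad
\phi_i(S)=(1-\mu_i)\log\hv_i(S)+\mu_i\log v_i(S).
\]
Equivalently, $\phi_i(S)=\log\hv_i(S)+\mu_iz_i(S)$. The potential is related to the objective by
\begin{equation}\label{eq:potential}
\log\W(A)=\Phi_\mu(A)+\sum_{i\in N}w_i(1-\mu_i)\,z_i(A_i).
\end{equation}

\section{A $7/8$-Approximation Algorithm}\label{sec:algorithm}

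This section proves our main result.

\begin{theorem}[Approximation algorithm]\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance with lexicographic valuations and arbitrary weights, computes an allocation of weighted Nash welfare at least $\frac78\OPT$.
\end{theorem}

We first define the local search, then state the exchange theorem that controls its local optima, and finally explain how to choose $\mu$.

\subsection{Local search with rematching}

\begin{definition}[$k$-neighbor]\label{def:neighbor}
Let $A$ and $B$ be proper. We call $B$ a \emph{$k$-neighbor} of $A$ if there are goods $x_i\in B_i$, one for each agent, such that
\[
\sum_{i\in N}\Bigl|\bigl(B_i\setminus\{x_i\}\bigr)\sd\bigl(A_i\setminus\{\tau_i(A_i)\}\bigr)\Bigr|\le k.
\]
\end{definition}

In words, all agents return their top goods, at most $k$ further changes are made, and each agent then receives one good. A single step may change every bundle.

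\begin{lemma}[Local search]\label{lem:search}
Fix $k$ and $\eps>0$. Given a rational vector $\mu\in[0,1]^N$, one can find in polynomial time a proper $A$ such that $\Phi_\mu(B)\le\Phi_\mu(A)+\eps/m$ for every $k$-neighbor $B$ of $A$.
\end{lemma}

\begin{proof}
Round each term $w_i\phi_i(S)$ to a rational number by a fixed rule, with error at most $\eps/(4mn)$. The resulting function $\tilde\Phi$ is within $\eps/(4m)$ of $\Phi_\mu$.

To maximize $\tilde\Phi$ over the $k$-neighbors of $A$, enumerate the at most $(nm+1)^k$ possibilities for the sets $R_i=B_i\setminus\{x_i\}$. Keep those in which the sets are disjoint and $R_i$ contains only goods that $i$ values positively. For each of them, the best choice of the $x_i$ is a maximum-weight matching that covers $N$ and uses goods outside $\bigcup_iR_i$. Here an edge $(i,x)$ is present when $v_i(x)>0$, and its weight is the rounded value of $w_i\phi_i(R_i\cup\{x\})$.

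Start from any proper partial allocation, and move to the best neighbor as long as this raises $\tilde\Phi$ by more than $\eps/(2m)$. The final $A$ has the required property. The number of steps is polynomial, because $|\Phi_\mu|$ is bounded by a polynomial in the input length.
\end{proof}

\subsection{The exchange theorem}\label{sec:exchange}

Throughout the rest of the paper, $\kappa=1/21$.

\begin{theorem}[Exchange theorem]\label{thm:exchange}
For every $\eps\in(0,1)$ there is an integer $k=k(\eps)$ with the following property. Every lexicographic instance has a proper $O$ with $\log\W(O)\ge\log\OPT-\eps$ such that every proper $A$ has $k$-neighbors $B^1,\dots,B^J$, with $J\le m$, that satisfy
\begin{multline*}
\sum_{j=1}^J\bigl(\Phi_\mu(B^j)-\Phi_\mu(A)\bigr)\ \ge\ \Phi_\mu(O)-\Phi_\mu(A)\\
-\sum_{i\in N}w_i\mu_i\Bigl[\bigl(1-z_i(O_i)\bigr)z_i(A_i)+\kappa\,z_i(O_i)\Bigr]-\eps
\end{multline*}
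for all $\mu\in[0,1]^N$.
\end{theorem}

The main error term is a product. It is large only for an agent whose current bundle has a large bonus and whose benchmark bundle has a small one. The full proof is in Appendix~\ref{app:exchange}.

\paragraph{Outline of the proof.}
We obtain $O$ from an optimal allocation by discarding goods that are negligible to their owners, which leaves bundles of constant size. We then build a directed graph on the goods whose owners differ in $A$ and $O$. Arcs lead from goods that an agent gains to goods that it loses. If an agent gains two goods that both rank above everything it loses, we arrange for its gains to be spread over two components. The extra value of adding them separately offsets the agent's losses. Next, we prove the inequality for a single agent, however its groups of goods are merged elsewhere in the graph. Finally, we delete arcs of small total weight so that each component yields a $k$-neighbor, and we use a crude bound for the agents who lose an arc.

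\subsection{Choosing the potential}

Define
\[
\Loss(\mu,\zeta,z)=(1-\mu)(z-\zeta)+\mu\bigl[(1-z)\zeta+\kappa z\bigr].
\]
Let $A$ be the output of Lemma~\ref{lem:search} with $k=k(\eps)$. Then the left side in Theorem~\ref{thm:exchange} is at most $\eps$. Applying \eqref{eq:potential} to both $O$ and $A$ gives
\begin{equation}\label{eq:oneround}
\log\OPT-\log\W(A)\ \le\ \sum_{i\in N}w_i\,\Loss\bigl(\mu_i,z_i(A_i),z_i(O_i)\bigr)+3\eps.
\end{equation}

\begin{remark}
One run of the local search already beats the configuration LP. The function $\Loss$ is affine in each of $\zeta$ and $z$, so its maximum over $[0,1]^2$ is attained at a corner. For $\mu=21/31$ this maximum is $11/31$, and $2^{-11/31}>0.78$.
\end{remark}

To do better, suppose that we knew $z_i(O_i)$ to be $p$. The choice $\mu=1/(2-p)$ makes $\Loss(\mu,\zeta,p)$ independent of $\zeta$. Writing $x=2-p$ and using the AM--GM inequality, we get
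\begin{equation}\label{eq:c0}
\Loss\Bigl(\frac1{2-p},\zeta,p\Bigr)=\frac{p(1-p+\kappa)}{2-p}=3-\kappa-x-\frac{2-2\kappa}{x}\ \le\ c_0,
\end{equation}
where
\[
c_0=3-\kappa-2\sqrt{2-2\kappa}=\frac{62}{21}-2\sqrt{\frac{40}{21}}<0.19213.
\]
Moreover, $\Loss$ is affine in $z$ with slope $1-\mu(1+\zeta-\kappa)\in[-1,1]$, and we can compute this slope without knowing $O$. Algorithm~\ref{alg:main} keeps an estimate $p_i$ of $z_i(O_i)$ and moves it in the direction of the slope.

\begin{algorithm}[ht]
\caption{\textsc{ReweightedLocalSearch}}\label{alg:main}
\DontPrintSemicolon
\KwIn{A weighted instance with lexicographic valuations and $\OPT>0$.}
$\eps\gets10^{-5}$, \ $k\gets k(\eps)$, \ $T\gets\eps^{-2}$, \ and $p_i^1\gets0$ for all $i\in N$\;
\For{$t=1,\dots,T$}{
  $\mu_i^t\gets1/(2-p_i^t)$ for all $i\in N$\;
  $A^t\gets$ the output of Lemma~\ref{lem:search} for $k$, $\eps$, and $\mu^t$\;
  \For{$i\in N$}{
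    $s_i^t\gets$ a multiple of $\eps$ in $[-1,1]$ within $\eps$ of $1-\mu_i^t\bigl(1+z_i(A_i^t)-\kappa\bigr)$\;
    $p_i^{t+1}\gets$ the point of $[0,1]$ nearest to $p_i^t+\eps s_i^t$\;
  }
}
Choose an $A^t$ that maximizes $\log\W(A^t)$ up to an additive error $\eps$\;
\Return this $A^t$, with the leftover goods assigned arbitrarily\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameters $\eps$, $k$, and $T$ are absolute constants, so Algorithm~\ref{alg:main} runs in polynomial time by Lemma~\ref{lem:search}.

The benchmark $O$ of Theorem~\ref{thm:exchange} is the same in all rounds. Fix an agent $i$ and let $z=z_i(O_i)\in[0,1]$. By \eqref{eq:c0} and the definition of $s_i^t$,
\[
\Loss\bigl(\mu_i^t,z_i(A_i^t),z\bigr)\le c_0+s_i^t(z-p_i^t)+\eps.
\]
Projecting onto $[0,1]$ does not increase the distance to $z$, so
\[
(p_i^{t+1}-z)^2\le(p_i^t-z)^2-2\eps s_i^t(z-p_i^t)+\eps^2.
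\]
Summing over $t$ gives
\[
\frac1T\sum_{t=1}^Ts_i^t(z-p_i^t)\le\frac1{2\eps T}+\frac\eps2=\eps.
\]
Hence, for every agent, the average of its $\Loss$-term over the $T$ rounds is at most $c_0+2\eps$. Averaging \eqref{eq:oneround} shows that some round has $\log\OPT-\log\W(A^t)\le c_0+5\eps$. The final selection loses at most $\eps$ more. Since
\[
c_0+6\eps<0.1922<0.1926<\log(8/7),
\]
the output has welfare at least $\frac78\OPT$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

Weighted Nash welfare under lexicographic valuations can be approximated within $7/8$, well past the integrality gap of the configuration LP. In particular, there is no hardness threshold at $1/\sqrt2$ unless $\mathrm P=\mathrm{NP}$.

The main remaining question is the exact threshold, and we do not claim that $7/8$ is optimal. Refining our estimates would gain little: even with $\kappa=0$, the bound \eqref{eq:c0} would give only $2^{2\sqrt2-3}\approx0.888$. It would also be useful to reach a comparable factor with small neighborhoods. Finally, one can ask whether the same approach beats $e^{-1/e}$ for weighted additive valuations. Our proof needs near-optimal bundles of bounded size and bounded bonus, and neither is available there.

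\appendix
\section{Proof of Theorem~\ref{thm:exchange}}\label{app:exchange}

Given $\eps$, set
\[
b=\lceil\log(3/\eps)\rceil,\qquad q=b+2,\qquad h=\lceil2q(b+4)/\eps\rceil,\qquad k=2(q+1)^{4h}.
\]
We repeatedly use the following fact, which follows by induction. If $x_1,\dots,x_s$ are all nonnegative, or are all nonpositive with sum greater than $-1$, then
\begin{equation}\label{eq:product}
\prod_j(1+x_j)\ge1+\sum_jx_j.
\end{equation}

\subsection{The benchmark allocation}

Take an optimal allocation. From each bundle, discard the goods worth less than $2^{-b}$ times its top good, and call the result $O$. It is proper. By \eqref{eq:lex}, the goods discarded by $i$ are worth at most twice the best of them, and hence at most $2\cdot2^{-b}\hv_i(O_i)$. Therefore
\[
\log\OPT-\log\W(O)\le\log(1+2\cdot2^{-b})\le3\cdot2^{-b}\le\eps.
\]
Suppose that $O_i$ has $s\ge2$ goods. Going up from the lowest-ranked one, each further good at least doubles the total value. The top good is thus worth at least $2^{s-2}$ times the lowest one, which gives $s\le b+2$. In summary,
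\begin{equation}\label{eq:benchmark}
|O_i|\le q\qquad\text{and}\qquad v_i(g)\ge2^{-b}\hv_i(O_i)\quad\text{for all }g\in O_i.
\end{equation}

\subsection{The exchange graph}

Fix a proper $A$. When discussing a single agent we omit its index, so that $A$ and $O$ denote its two bundles. We write
\[
C=A\cap O,\qquad D=A\setminus O=\{d_1\succ d_2\succ\cdots\},\qquad E=O\setminus A=\{e_1\succ e_2\succ\cdots\}.
\]
We also let $D'=D\setminus\{d_1\}$, $E'=E\setminus\{e_1\}$, $a=\tau(A)$, and $o=\tau(O)$.

The vertices of the \emph{exchange graph} are the goods in $\bigcup_i(A_i\sd O_i)$, together with some auxiliary vertices. Each agent contributes arcs according to the first of the following types that applies to it.

\begin{description}
\item[Type 0:] $D$ or $E$ is empty. There are no arcs.
\item[Type 1:] $|D|=1$ or $d_1\succ e_1$. Every good of $E$ points to $d_1$.
\item[Type 2:] Every good of $E'$ ranks below $d_1$ (possibly $E'=\emptyset$). The good $e_1$ points to $d_1$, and every good of $E'$ points to $d_2$.
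\item[Type 3:] Some good of $E'$ ranks above $d_1$. The agent gets its own auxiliary vertex $*$. The goods in one of the two sets $\{e_1\}$ and $E'$ point to $d_1$, and the goods in the other point to $*$.
\end{description}

In types 2 and 3 we have $|D|\ge2$ and $e_1\succ d_1$. Every vertex has out-degree at most one, because a good is gained by at most one agent. All arcs entering a vertex belong to one agent, and each agent has at most $q$ arcs by \eqref{eq:benchmark}.

A \emph{component} will always mean a weakly connected component. As out-degrees are at most one, each component contains either one sink and no directed cycle, or one directed cycle and no sink. Every vertex of the component has a directed path to that sink or cycle.

Each agent of type 3 has two options. We fix the options of all such agents so as to maximize the number of components.

\begin{lemma}[Separation]\label{lem:separation}
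For every agent of type 3, the sets $\{e_1\}$ and $E'$ lie in different components.
\end{lemma}

\begin{proof}
Let $P$ be the set that points to $d_1$, and let $P^*$ be the set that points to $*$. Each of them lies within one component. Suppose that this is the same component $K$. Its sink is $*$, so there is a directed path from $d_1$ to $*$. This path avoids $P$, whose arcs lead back to $d_1$, and its last vertex before $*$ is in $P^*$.

Now switch the agent's option. The path closes into a directed cycle through $d_1$, while $*$ remains a sink. Thus $K$ splits into at least two components. No other component changes, which contradicts maximality.
\end{proof}

Call a partition $\X$ of $D\cup E$ \emph{compatible} if it satisfies two conditions. First, goods connected by the agent's own arcs (possibly through $*$) lie in the same part. Second, for type 3, the sets $\{e_1\}$ and $E'$ lie in different parts.

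\subsection{The inequality for one agent}

\begin{lemma}\label{lem:agent}
Let $z=z(O)$ and $\zeta=z(A)$, and let $\X$ be a compatible partition. Then $A\sd X$ is nonempty for every $X\in\X$, and
\begin{align}
\sum_{X\in\X}\log\frac{\hv(A\sd X)}{\hv(A)}&\ge\log\frac{\hv(O)}{\hv(A)},\label{eq:top}\\
\sum_{X\in\X}\log\frac{v(A\sd X)}{v(A)}&\ge\log\frac{v(O)}{v(A)}-(1-z)\zeta-\kappa z.\label{eq:value}
\end{align}
\end{lemma}

\begin{proof}
We begin with nonemptiness and \eqref{eq:top}. A part that does not contain $a$ leaves $a$ in the bundle, so its term is nonnegative. This settles the case $a=o$.

If $a\succ o$, then $a=d_1$ and the agent has type 0 or 1. The part $X$ containing $a$ contains all of $E$, so $A\sd X\supseteq O$, and \eqref{eq:top} follows.

If $o\succ a$, then $o=e_1$. If $a$ is in some part, then $a=d_1$, and in each of the types 1--3 that part also contains a good of $E$ ranked above $a$. All terms are therefore nonnegative, and the part containing $o$ contributes the right side of \eqref{eq:top}.

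\medskip
We turn to \eqref{eq:value}. Put $V=v(A)$ and $\Delta_X=v(X\cap E)-v(X\cap D)$, so that $\sum_X\Delta_X=v(O)-V$. Let
\[
\Lambda=\log\frac{v(O)}V-\sum_{X\in\X}\log\Bigl(1+\frac{\Delta_X}V\Bigr).
\]
We must show that $\Lambda\le(1-z)\zeta+\kappa z$.

\paragraph{Types 0 and 1.}
In type 0, all $\Delta_X$ have the same sign. In type 1, either there is a single part, or $d_1\succ e_1$. In the latter case $v(E)\le v(d_1)$ by \eqref{eq:lex}, so every $\Delta_X$ is nonpositive. In all these cases \eqref{eq:product} gives $\Lambda\le0$.

\paragraph{Facts shared by types 2 and 3.}
Scale the values so that $\hv(O)=1$, and write $v(O)=1+r$. Then $z=\log(1+r)$. Since $v(e_1)\le1$,
\begin{equation}\label{eq:r}
r\le v(C)+v(E').
\end{equation}
The sets $D$ and $O\setminus\{o\}$ are disjoint, and all their goods rank below $o$. Hence $r+v(D)\le1$. Also, $v(D')\le v(d_1)$ and $a\notin D'$. In each type we will define a number $Q$ with $0\le Q\le v(D')$, and set $\ell=\log\frac V{V-Q}$. The preceding observations then give
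\begin{equation}\label{eq:Q}
2Q\le v(D)\le\min\{V,1-r\}\qquad\text{and}\qquad0\le\ell\le\zeta.
\end{equation}

\paragraph{Type 2.}
Let $Q=\sum_X\max\{0,-\Delta_X\}$ and $W=V-Q$. Each part is a union of some of the groups $\{e_1,d_1\}$, $E'\cup\{d_2\}$, $\{d_3\}$, $\{d_4\},\dots$. The net change of the first group is nonnegative, so
\begin{equation}\label{eq:Q2}
Q\le v(D')-\min\{v(d_2),v(E')\}.
\end{equation}
Apply \eqref{eq:product} separately to the negative and the nonnegative $\Delta_X$. This gives
\[
\prod_X\Bigl(1+\frac{\Delta_X}V\Bigr)\ge\frac WV\cdot\frac{v(O)+Q}V,
\qquad\text{so}\qquad
\Lambda\le\ell-\log\Bigl(1+\frac Q{v(O)}\Bigr).
\]
Let $\theta=W/v(O)$. We have $\theta\le1$, because $v(D)\le v(e_1)$ implies $V\le v(O)$. By concavity of the logarithm, $\log(1+\theta Q/W)\ge\theta\log(1+Q/W)=\theta\ell$. Therefore
\begin{equation}\label{eq:theta}
\Lambda\le(1-\theta)\ell.
\end{equation}

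\emph{Case A: $a=d_1$ and $v(E')\le v(d_2)$.} By \eqref{eq:Q2}, $W\ge v(d_1)+v(C)+v(E')$. All goods of $C\cup E'$ rank below $d_1$, so $v(d_1)\ge v(C)+v(E')$. Together with \eqref{eq:r}, this gives $W\ge2r$ and
\[
\theta\ge\frac{2r}{1+r}=2-2^{1-z}\ge z.
\]
The last step holds because $2-2^{1-z}$ is concave and equals $z$ at $z=0$ and $z=1$. Hence $\Lambda\le(1-z)\ell\le(1-z)\zeta$.

\emph{Case B: $a\in C$ or $v(E')>v(d_2)$.} If $a\in C$, then $2Q\le v(D)\le V-\hv(A)$. If $v(E')>v(d_2)$, then \eqref{eq:Q2} and \eqref{eq:lex} give $2Q\le2(v(D')-v(d_2))\le v(D')\le V-\hv(A)$. Either way,
\[
W\ge\frac{V+\hv(A)}2\ge\sqrt{V\,\hv(A)},\qquad\text{so}\qquad\zeta\ge2\ell.
\]
All goods of $E'\cup D'$ rank below $d_1$. Using \eqref{eq:r}, we obtain
\[
W\ge v(C)+v(d_1)\ge v(C)+v(E')+v(D')\ge r+Q.
\]
This has two consequences. First, $1-\theta\le1/(1+r)=2^{-z}$. Second, since $Q\le(1-r)/2$, we have $Q/W\le(1-r)/(1+r)$, and thus $\ell\le1-z$. Put $x=1-z$. Then \eqref{eq:theta} yields
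\[
\Lambda-(1-z)\zeta\le\ell\,\bigl(2^{x-1}-2x\bigr),\qquad0\le\ell\le x.
\]
If $2^{x-1}\le2x$, we are done. Otherwise $x<1/2$. By convexity, $2^{x-1}\le\frac12+\frac5{12}x$ on $[0,\frac12]$. Consequently,
\[
\Lambda-(1-z)\zeta\le x\Bigl(\frac12-\frac{19}{12}x\Bigr)\le\frac{1-x}{21}=\kappa z.
\]
The second inequality is equivalent to $133x^2-46x+4\ge0$, which holds because the discriminant is $-12$.

\paragraph{Type 3.}
Let $X_1\ni e_1$ and $X_2\supseteq E'$ be the two distinct parts that meet $E$. One of them contains $d_1$. The remaining parts are subsets of $D'$, and we let $Q$ be their total value. By \eqref{eq:product}, they contribute at least $-\ell$ to the sum in $\Lambda$.

Let $Y_j=v(A\sd X_j)$ for $j=1,2$, and let $U=\max\{V,r\}$. Since $E'$ contains a good ranked above $d_1$, we have $v(e_1)\ge v(E')\ge v(D)$. Together with \eqref{eq:r}, this gives
\[
Y_1,Y_2\ \ge\ v(C)+v(E')+Q\ \ge\ U+Q.
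\]
Moreover, $Y_1+Y_2=V+(1+r)+Q$. It follows that $Y_1Y_2\ge(U+Q)(V+1+r-U)$, and hence
\[
\Lambda\le\ell-\log\frac{Y_1Y_2}{V(1+r)}\le\ell-\log\frac{(U+Q)(V+1+r-U)}{V(1+r)}.
\]
By \eqref{eq:Q} and Claim~\ref{cl:numeric} below, the last logarithm is at least $z\ell$. Thus $\Lambda\le(1-z)\ell\le(1-z)\zeta$.
\end{proof}

\begin{claim}\label{cl:numeric}
Let $0\le r\le1$, $V>0$, and $0\le2Q\le\min\{V,1-r\}$. With $U=\max\{V,r\}$ and $z=\log(1+r)$,
\[
\log\frac{(U+Q)(V+1+r-U)}{V(1+r)}\ \ge\ z\log\frac V{V-Q}.
\]
\end{claim}

\begin{proof}
Suppose first that $V\ge r$. Put
\[
s=\frac QV\le\frac12,\qquad t=\frac s{1-s},\qquad y=\frac s{1+s},\qquad\ell=\log\frac V{V-Q}=\log(1+t).
\]
All of $t$, $y$, and $\ell$ lie in $[0,1]$, and the left side of the claim equals $\log(1+s)$. From $r(1+2s)\le r+2Q\le1$ we get $1+r\le(2+2s)/(1+2s)$, that is, $1-z\ge\log(1+y)$. The function $u\mapsto(1+u)^\ell$ is concave and agrees with $1+tu$ at $u=0$ and $u=1$. So $1+ty\le(1+y)^\ell$, and
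\[
\ell-\log(1+s)=\log\frac1{1-s^2}=\log(1+ty)\le\ell\log(1+y)\le(1-z)\ell.
\]
This is the required inequality.

Now suppose that $V<r$. The claim reads $f(1/V)\ge0$, where
\[
f(u)=\log\frac{(r+Q)(1+u)}{1+r}+z\log(1-Qu).
\]
If $Q=0$, this follows from $r/V\ge1$. Otherwise, $f$ is concave on the interval $[1/r,1/(2Q)]$, which contains $1/V$, so it suffices to check the endpoints. The inequality $f(1/r)\ge0$ is the first case with $V=r$. For the other endpoint, put $\sigma=2Q\le\min\{r,1-r\}$. Then $f(1/\sigma)\ge0$ is equivalent to $(2r+\sigma)(1+\sigma)\ge2\sigma(1+r)^2$. The difference of the two sides equals
\[
(r-\sigma)(1-\sigma)+r\bigl(1-\sigma(1+2r)\bigr).
\]
Both terms are nonnegative, because $\sigma\le r\le 1$ and $\min\{r,1-r\}\,(1+2r)\le1$.
\end{proof}

\subsection{Cutting the exchange graph}

The next lemma is an instance of the shifting technique of \citet{B94}.

\begin{lemma}[Cutting]\label{lem:cut}
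Consider a directed graph of out-degree at most one in which some arcs are marked and have nonnegative costs. One can delete marked arcs carrying at most a $2/h$ fraction of the total marked cost so that every simple directed path has at most $2h$ marked arcs.
\end{lemma}

\begin{proof}
Directed cycles are vertex-disjoint. From each cycle with more than $h$ marked arcs, delete the cheapest marked arc. This costs at most a $1/h$ fraction.

In the remaining graph, consider a marked arc that is not on a cycle. Define its level as the number of marked arcs on the directed path from its tail until a sink or a cycle is first reached. Group these arcs by level modulo $h$ and delete the cheapest group. This again costs at most a $1/h$ fraction.

Along a directed path the levels are consecutive integers, so a surviving path has fewer than $h$ marked arcs off the cycles. It cannot leave a cycle once it has entered one, so it has at most $h$ further marked arcs.
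\end{proof}

Give every arc of agent $i$ the cost $w_i$. The total cost is at most $q$. For each agent $i$ such that some arc enters $\tau_i(A_i)$, designate one such arc as its \emph{lead arc}. We apply Lemma~\ref{lem:cut} twice.
\begin{enumerate}
\item First, mark all arcs that are not lead arcs.
\item In the resulting graph, mark the lead arcs whose head still has another entering arc.
\end{enumerate}
Call a lead arc \emph{free} if it is not marked in the second round. Call an agent \emph{damaged} if one of its arcs is deleted. The final graph has the following properties.
\begin{enumerate}
\item[(P1)] If some arc entered $\tau_i(A_i)$ originally, then some arc still does.
\item[(P2)] A free arc is the only arc entering its head, and every simple directed path has at most $4h$ arcs that are not free.
\item[(P3)] The damaged agents have total weight at most $2q/h$.
\end{enumerate}
Property (P1) holds because a lead arc is deleted only if another arc into its head has survived the first round. Property (P3) holds because the two marked sets are disjoint.

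For each component $K$ of the final graph that contains a good, define
\[
B_i^K=(A_i\setminus K)\cup(O_i\cap K)\qquad(i\in N).
\]
Goods in $K$ are placed as in $O$ and all other goods as in $A$, so $B^K$ is a partial allocation. There are at most $m$ such components.

\begin{lemma}\label{lem:neighbor}
Each $B^K$ is a $k$-neighbor of $A$. Moreover, if $\tau_i(A_i)\in K$, then $B_i^K$ contains a good of $O_i$.
\end{lemma}

\begin{proof}
If $\tau_i(A_i)\in K$, then this good is the agent's $d_1$. Either $E=\emptyset$, in which case $O_i\subseteq B_i^K$, or some arc entered $d_1$ originally. In the latter case, (P1) shows that $K$ contains a good of $E$. This proves the second assertion. An agent with $\tau_i(A_i)\notin K$ keeps that good, so $B^K$ is proper.

By (P2), the free arcs form vertex-disjoint paths and cycles. A cycle of free arcs is a whole component. In any other component, the vertices are partitioned into maximal paths of free arcs, possibly consisting of a single vertex. The other arcs enter such a path only at its first vertex and leave it only at its last vertex.

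Contract these paths. The result has out-degree at most one and in-degree at most $q$, and its simple directed paths have at most $4h$ arcs. Some vertex is reachable from all the others, so there are at most $\sum_{j=0}^{4h}q^j\le(q+1)^{4h}$ contracted vertices.

Call a pair $(i,g)$ with $g\in A_i\sd B_i^K$ a \emph{change}. A free arc $e\to\tau_i(A_i)$ in $K$ accounts for two changes: agent $i$ gains $e$ and loses $\tau_i(A_i)$. The only changes not accounted for in this way are the loss of the first vertex of a maximal free path and the gain of its last vertex. There are at most $2(q+1)^{4h}=k$ of them.

It remains to choose the goods $x_i$ of Definition~\ref{def:neighbor}. If agent $i$ has a free arc $e\to\tau_i(A_i)$ in $K$, take $x_i=e$. Otherwise take $x_i=\tau_i(A_i)$ if this good is in $B_i^K$, and any $x_i\in B_i^K$ if it is not. In each case, the term of agent $i$ in Definition~\ref{def:neighbor} is at most its number of unaccounted changes.
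\end{proof}

\subsection{Summing over the agents}

For each agent $i$, the components of the final graph induce a partition $\X_i$ of $A_i\sd O_i$. Define
\[
G_i=\sum_{X\in\X_i}\bigl(\phi_i(A_i\sd X)-\phi_i(A_i)\bigr),
\qquad\text{so that}\qquad
\sum_K\bigl(\Phi_\mu(B^K)-\Phi_\mu(A)\bigr)=\sum_{i\in N}w_iG_i.
\]
Deleting arcs only refines the components. By Lemma~\ref{lem:separation}, the partition $\X_i$ is therefore compatible whenever $i$ is undamaged. For such an agent, we multiply \eqref{eq:top} by $1-\mu_i$ and \eqref{eq:value} by $\mu_i$ and add them:
\begin{equation}\label{eq:undamaged}
G_i\ge\phi_i(O_i)-\phi_i(A_i)-\mu_i\Bigl[\bigl(1-z_i(O_i)\bigr)z_i(A_i)+\kappa z_i(O_i)\Bigr].
\end{equation}
For damaged agents, the following cruder estimate is enough.

\begin{lemma}\label{lem:damaged}
Every agent satisfies $G_i\ge\phi_i(O_i)-\phi_i(A_i)-(b+4)$.
\end{lemma}

\begin{proof}
We omit the index $i$. Call a part \emph{special} if it contains $a$ or $o$. There are at most two special parts.

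The other parts leave $a$ in the bundle, so they do not decrease $\hv$. Together they remove goods of value at most $v(A)-\hv(A)\le v(A)/2$. By \eqref{eq:product}, they contribute at least $-1$ to $G$.

We claim that
\begin{equation}\label{eq:special}
\sum_{X\text{ special}}\log\frac{\hv(A\sd X)}{\hv(A)}\ge\log\frac{\hv(O)}{\hv(A)}-b.
\end{equation}
By Lemma~\ref{lem:neighbor} and \eqref{eq:benchmark}, a part $X$ containing $a$ has $\hv(A\sd X)\ge2^{-b}\hv(O)$. If $a\succ o$, such a part exists and contributes at least the right side of \eqref{eq:special}, while any other special part contributes at least $0$. If $o\succ a$, the part containing $o$ contributes $\log(\hv(O)/\hv(A))$, and any other special part contributes at least $-b$. If $a=o$, there is no special part. This proves \eqref{eq:special}.

Finally, $0\le\phi-\log\hv\le1$. Replacing $\log\hv$ by $\phi$ in \eqref{eq:special} thus costs at most $2$ on the left and at most $1$ on the right. The total error is at most $1+b+3$.
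\end{proof}

The bracket in \eqref{eq:undamaged} is nonnegative. By Lemma~\ref{lem:damaged}, a damaged agent therefore satisfies \eqref{eq:undamaged} up to an additional error of $b+4$. By (P3), the weighted sum of these errors is at most $2q(b+4)/h\le\eps$. Multiplying by $w_i$ and summing over all agents gives the inequality of Theorem~\ref{thm:exchange}, with the $B^K$ as the required $k$-neighbors. \qed

\end{document}
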